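\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,eucal}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\Aff}{\mathbb A}
\newcommand{\OO}{\mathcal O}
\newcommand{\one}{\mathbf 1}
\newcommand{\MSp}{\mathbf{MSp}}
\newcommand{\msp}{\mathbf{msp}}
\newcommand{\KGL}{\mathbf{KGL}}
\newcommand{\parens}[1]{\textup{(}#1\textup{)}}
\DeclareMathOperator{\HP}{HP}
\DeclareMathOperator{\HGr}{HGr}
\DeclareMathOperator{\SH}{SH}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\Hyp}{Hyp}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\GW}{GW}
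\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\chr}{char}

\begin{document}

\title[Algebraic symplectic cobordism at the prime $2$]
{Characteristic numbers and the splitting of algebraic symplectic
cobordism at the prime $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine over every field the mod $2$ characteristic numbers of algebraic
symplectic cobordism classes.  They form a polynomial ring.  In characteristic
$2$ it is Floyd's subring $P$ of the unoriented cobordism ring, and in every
other characteristic it is the ring of squares of elements of $P$.  As a
consequence the $2$-localization of Panin and Walter's spectrum $\MSp$ is a sum
of suspensions of a single indecomposable spectrum, whose homology and
multiplicities we calculate.

The generators are constructed over the prime field by comparing orientations
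of $\HP^{1}$-bundles.  The comparison needs a maximal torus.  We remove the
torus with a norm when $2$ is invertible and with the Artin--Schreier cover of
$\Aff^{1}$ when $2=0$.
\end{abstract}

\maketitle

\section{Introduction}

Most of the classical Thom spectra split at the prime $2$ into pieces which are
well understood.  For $MO$ and $MSO$ the pieces are Eilenberg--Mac\,Lane spectra,
for $MU$ they are suspensions of $BP$, and for $MSU$ one also needs Pengelley's
$BoP$ \cite{Pengelley}.  The hard case is $MSp$, whose homotopy ring is known
only in a range of dimensions \cite{AV,Kochman}.  Its splitting is governed by
its image in the unoriented cobordism ring $\mathfrak N_{*}$, that is, by the
Stiefel--Whitney numbers of stably quaternionic manifolds.  Floyd \cite{Floyd}
found a polynomial subring $P \subset \mathfrak N_{*}$ such that the image
consists of eighth powers of elements of $P$.  Roush \cite{Roush} showed that
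the image contains all sixteenth powers.  Kochman \cite{Kochman} calculated it
at the end of a long study of the Adams spectral sequence; see the account in
\cite{AV}.

Panin and Walter's quaternionic Grassmannians and Borel classes \cite{PW} led
them to an algebraic symplectic cobordism spectrum $\MSp$, the universal
symplectically oriented theory \cite{PW:MSp}.  Over a field $k$ the analogue of
the cobordism ring is
\[
\Omega_{*}(k) = \bigoplus_{n \geq 0} \Omega_{n}(k), \qquad
\Omega_{n}(k) = \MSp_{4n,2n}(k).
\]
The coefficients of $\MSp$ have been calculated after inverting the Hopf map
$\eta$ \cite{BHopkins} and have been studied after inverting $2$ \cite{Gigli}.
Formal ternary laws produce elements of them \cite{CDFH,Huang}.  In this paper
we work at the prime $2$ without inverting $\eta$.  We determine the mod $2$
characteristic numbers and the splitting of $\MSp$ over every field.

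The characteristic numbers of a class are the coefficients of its image under
the Hurewicz map to motivic homology
\[
h \colon \Omega_{*}(k) \to \ZZ[q_{1},q_{2},\dots], \qquad \deg q_{i} = i.
\]
Let $J(k) \subset A = \FF_{2}[q_{1},q_{2},\dots]$ be the image of $h$ modulo
$2$.  Write $q(z) = z + \sum q_{i}z^{i+1}$, and define two series over $A$ by
\begin{equation}
\label{E:F.Delta}
F\bigl(q(z),q(w)\bigr) = q(z+w), \qquad
\Delta\bigl(q(z),q(w)\bigr) = \frac{q'(z+w)}{q'(z)\,q'(w)}.
\end{equation}
The coefficients of $F$ generate a copy $N \subset A$ of $\mathfrak N_{*}$.
\emph{Floyd's ring} $P \subset N$ is generated by the coefficients of $F^{2}$
and of $\Delta$.  It is a polynomial ring on generators of degrees
$4,6,8,10,10,12,\dots$ (Theorem \ref{T:P}).  For a subring $B \subset A$ write
$B^{(2)} = \{ f^{2} \mid f \in B\}$.

\begin{theorem}
\label{T:main}
For any field $k$ we have
\[
J(k) =
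\begin{cases}
P^{(2)} & \text{if $\chr k \neq 2$}, \\
P & \text{if $\chr k = 2$}.
\end{cases}
\]
\end{theorem}

Choose homogeneous classes $u_{1},u_{2},\dots \in \Omega_{*}(k)$ lifting
polynomial generators of $J(k)$.  By the theorem they can be chosen over the
prime field.  Write $|\alpha|$ for the degree of the monomial $u^{\alpha}$ and
$J(k)^{+}$ for the part of $J(k)$ of positive degree, and set
\[
\msp = \MSp_{(2)}/(u_{1},u_{2},\dots).
\]

\begin{theorem}
\label{T:split}
\parens{a} The quotient map $\MSp_{(2)} \to \msp$ has a section $\iota$, and the
maps $u^{\alpha}\iota$ give an equivalence
\[
\bigvee_{\alpha} \Sigma^{4|\alpha|,2|\alpha|}\msp
\xrightarrow{\ \simeq\ } \MSp_{(2)}.
\]

\parens{b} The endomorphism ring of $\msp$ is local.  In particular $\msp$ is
indecomposable.

\parens{c} The $\MSp_{(2)}$-module $\MSp \wedge \msp$ is free, with one generator
of bidegree $(4n,2n)$ for each element of a basis of the degree $n$ part of
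$A/J(k)^{+}A$.
\end{theorem}

Thus for every smooth variety $X$ we have
\[
\MSp^{*,*}(X)_{(2)} \cong \ZZ_{(2)}[u_{1},u_{2},\dots] \otimes \msp^{*,*}(X).
\]
Outside characteristic $2$ there is no analogue of Quillen's multiplicative
idempotent, since every ring endomorphism of $\MSp_{(2)}$ is invertible
(Corollary \ref{C:idempotent}).

The topological counterparts of these theorems are not new.  The ring $P^{(2)}$
corresponds to Floyd's ring of eighth powers, and for splittings of the
topological $MSp$ see Boardman \cite{Boardman} and Kochman \cite{Kochman}.  Our
upper bound for $J(k)$ follows Floyd's method, and the passage from Theorem
\ref{T:main} to Theorem \ref{T:split} is of Boardman's type.  What is new is the
existence of the classes over every field and the different answer in
characteristic $2$.  A calculation in topology does not supply classes over
$\QQ$ or $\FF_{p}$.  Nor does the formal ternary law, which modulo $2$ gives
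only Roush's classes, the fourth powers in $N$.  Our construction is geometric
and uses no spectral sequence.

For a smooth $X$-scheme $W$ let $C(W)$ be the cofiber of $W_{+} \to X_{+}$ in
$\SH(X)$.  If $E$ is a symplectic bundle of rank $4$, the tautological Borel
class orients $C(\HP(E))$.  For a vector bundle $V$ of rank $2$ let $Y(V)$ be
the scheme of splittings of $V$ into two line bundles, and let
$\Hyp(V) = V \oplus V^{\vee}$ be the hyperbolic symplectic bundle.  In Theorem
\ref{T:hyp} we prove
\begin{equation*}
\tag{\ref{E:hyp}}
C(\HP(\Hyp V)) \simeq C(Y(V)) \wedge \Th(\det V).
\end{equation*}
For $V = L \otimes U$, with $L$ a line bundle and $U$ symplectic, the first
factor depends only on $U$ and the second only on $L$.  The orientation does not
factor in this way.  Its failure to do so is a unit $\delta \in \MSp^{0,0}(X)$
whose characteristic numbers modulo $2$ are the coefficients of $\Delta$.

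We would like to expand $\delta$ using the quaternionic projective bundle
theorem.  For that it has to depend on a symplectic bundle $U_{1}$ and not on a
splitting $U_{1} = L \oplus L^{\vee}$.  When $2$ is invertible we arrange this
with a multiplicative norm followed by a transfer, and $\Delta$ is replaced by
$\Delta^{2}$.  In characteristic $2$ the tensor product of two symplectic
bundles is again symplectic, and in Theorem \ref{T:tensor} we prove
\begin{equation*}
\tag{\ref{E:tensor}}
\Sigma\, C(\HP(U_{1} \otimes U_{2})) \simeq C(Y(U_{1})) \wedge C(Y(U_{2})).
\end{equation*}
So there $\Delta$ itself is realized.  The difference between the two cases can
already be seen on surfaces with trivial canonical bundle.  Their second Chern
number is divisible by $24$, except in characteristic $2$, where nonclassical
Enriques surfaces have $c_{2} = 12$.

We prove the upper bound for $J(k)$ in \S\S\ref{S:Floyd}--\ref{S:upper}, the
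lower bound in \S\S\ref{S:hyp}--\ref{S:generators}, and the splitting in
\S\ref{S:split}.  We do not calculate $\Omega_{*}(k)$ itself, nor its integral
characteristic numbers.  Those problems are open even in topology.

\section{Characteristic numbers and Todd series}
\label{S:numbers}

We fix a field $k$.  All schemes are smooth and quasi-projective over $k$.  We
use the stable motivic categories $\SH(X)$, with unit $\one$, and the standard
properties of $f^{*}$, $f_{*}$ and $f_{\sharp}$ \cite{Hoyois}.  We write
$\Sigma = \Sigma^{1,0}$.  \emph{Degree $n$} means bidegree $(4n,2n)$.  Classes
in such bidegrees are central.  We need the following facts.

\begin{enumerate}
\item
A morphism of commutative ring spectra $\MSp \to \mathbf E$ gives Borel classes
$b_{i}^{\mathbf E}$ satisfying the quaternionic projective bundle theorem, the
splitting principle and the Cartan sum formula
\cite[Theorems 8.2, 10.2, 10.5]{PW}, \cite[Theorem 1.1]{PW:MSp}.  We write
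$b = b_{1}$ for bundles of rank $2$.  In integral motivic cohomology $H$ we have
$b_{i}^{H} = (-1)^{i}c_{2i}$.  In algebraic $K$-theory we have
$b^{\KGL}(U) = \beta^{-2}([U]-2)$, with $\beta$ the Bott element.

\item
For such an $\mathbf E$ the module $\mathbf E \wedge \MSp$ is free on the
monomials in classes $q_{i}$ of degree $i \geq 1$ \cite[Theorem 4.1]{BHopkins}.
The $q_{i}$ are characterized by $b^{\MSp}(U) = q(b^{\mathbf E}(U))$ for
symplectic bundles $U$ of rank $2$.

\item
The cofiber of the unit $\one \to \MSp$ is $2$-connective for the homotopy
$t$-structure.  Indeed, by \cite[Theorems 4.1, 5.1]{PW}, homotopy purity and
induction, the Thom space of $m$ copies of the tautological bundle on
$\HGr(r,n)$ is built from one sphere of degree $mr$ and spheres of higher
degrees.  Morel's theorems \cite{Morel:conn,Morel:book} then give
$\MSp_{4n,2n}(k) = 0$ for $n<0$ and $\Omega_{0}(k) = \GW(k)$.
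\end{enumerate}

We write $\ch$ for the transformation induced by $\MSp \to H \wedge \MSp$.  It
sends $\MSp^{4*,2*}(X)$ to $\CH^{*}(X)[q_{1},q_{2},\dots]$, and over a point it
is $h$.

For a commutative ring $R$ let $G(R)$ be the group of series
$g = z + \sum g_{i}z^{i+1}$ over $R$ under composition.  For a polynomial $f$ in
the $q_{i}$ write $f(g) = f(g_{1},g_{2},\dots)$.  When $\mathbf E = \MSp$ we call
the classes of (2) $a_{i}$ instead of $q_{i}$, and we put
$a(z) = z + \sum a_{i}z^{i+1}$.  The components $S_{\omega}$ of the right unit
\begin{equation}
\label{E:S}
S \colon \MSp \to \MSp \wedge \MSp = \bigvee_{\omega} \MSp \cdot a^{\omega}
\end{equation}
are the Landweber--Novikov operations.  Comparing the three Borel classes in
$H \wedge \MSp \wedge \MSp$ shows that $S$ acts on homology by
$f \mapsto f(a \circ q)$.  So for $x \in \Omega_{*}(k)$ we have
\begin{equation}
\label{E:LN}
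h(x)(a \circ q) = \sum_{\omega} h(S_{\omega}x)\, a^{\omega}.
\end{equation}

An object $D \in \SH(X)$ is \emph{spherical} if it is Zariski locally equivalent
to a fixed sphere $S^{i,j}$.  An \emph{orientation} of $D$ is a class
$\tau \in \MSp^{i,j}(D)$ which corresponds to a unit under each local
trivialization.  By Mayer--Vietoris, $\tau$ and its images under ring morphisms
freely generate the cohomology of $D$ over that of $X$.  In particular we have
two generators of the $(H \wedge \MSp)$-cohomology of $D$, namely $\ch \tau$ and
the image $\tau_{H}$ of $\tau$ under $\MSp \to H \to H \wedge \MSp$.

\begin{definition}
The \emph{Todd series} of $\tau$ is the unit
$\td(\tau) \in \CH^{*}(X)[q_{1},q_{2},\dots]$ with
$\ch \tau = \td(\tau)\,\tau_{H}$.
\end{definition}

Todd series are invariant under equivalences of spherical objects and
multiplicative for smash products.

\begin{lemma}
\label{L:ratio}
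Let $\tau$ and $\tau'$ be orientations of equivalent spherical objects over a
connected $X$.  Then there is a $\delta \in \MSp^{0,0}(X)$ with
$\ch \delta = \td(\tau)/\td(\tau')$.
\end{lemma}

\begin{proof}
After identifying the objects we have $\tau = \delta\tau'$ for a unit $\delta$.
Its image in $\CH^{0}(X) = \ZZ$ is $\pm 1$, so we have
$\ch \delta = \pm\td(\tau)/\td(\tau')$.  Change the sign of $\delta$ if
necessary.
\end{proof}

\begin{lemma}
\label{L:HP1}
Let $E$ be a symplectic bundle of rank $4$ over $X$ with Borel roots
$z_{1},z_{2}$ in $H$.  Then $C(\HP(E))$ is spherical and has an orientation
with Todd series
\[
\frac{q(z_{1})-q(z_{2})}{z_{1}-z_{2}}.
\]
\end{lemma}

\begin{proof}
Let $\zeta \in \MSp^{4,2}(\HP(E))$ be the Borel class of the tautological
subbundle, and let $\tau = \partial\zeta \in \MSp^{5,2}(C(\HP(E)))$.  Locally $E$
is trivial.  We have $\HP^{1} \simeq S^{4,2}$, and $\zeta$ is the suspension
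class up to sign \cite[Theorem 1.1]{PW:MSp}.  So $\tau$ is an orientation.

We have $\ch\zeta = q(\zeta_{H})$ and $(\zeta_{H}-z_{1})(\zeta_{H}-z_{2}) = 0$.
Hence $\ch\zeta = c + c'\zeta_{H}$ with $c,c'$ pulled back from $X$ and $c'$
the stated divided difference.  Since $\partial$ is linear over the cohomology
of $X$ and kills $1$, we get $\ch\tau = c'\tau_{H}$.
\end{proof}

\section{Floyd's ring}
\label{S:Floyd}

This section is algebra over $\FF_{2}$.  Its results are in substance Floyd's
\cite{Floyd}.  We prove them in the form we need.

For an $\FF_{2}$-algebra $R$, say that $g \in G(R)$ \emph{fixes} $f \in A$ if
$f(q \circ g) = f$.  The $g$ fixing a given $f$ form a subgroup.  Define
derivations $D_{j}$ of $A$ for $j \geq 1$ by
\[
f\bigl(q \circ (z + \varepsilon z^{j+1})\bigr) = f + \varepsilon D_{j}f,
\qquad \varepsilon^{2} = 0.
\]
Thus $D_{j}q(z) = z^{j+1}q'(z)$.  In particular $D_{j}q_{j} = 1$, and
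$D_{j}q_{i} = 0$ for $i<j$.  Applying both sides to $q(z)$ and using $q''=0$
gives
\begin{equation}
\label{E:Witt}
[D_{i},D_{j}] = (i+j)D_{i+j}, \qquad D_{j}^{2} = (j+1)D_{2j}.
\end{equation}

For $i,j \geq 1$ the coefficients of the series \eqref{E:F.Delta} satisfy
\[
F_{ij} \equiv \binom{i+j}{i} q_{i+j-1}, \qquad
\Delta_{ij} \equiv (i+j+1)\binom{i+j}{i} q_{i+j}
\]
modulo decomposables.  Let $\mathcal I$ be the set of positive even integers
which are not powers of $2$, and let $\mathcal I'$ be the set of the remaining
positive integers not of the form $2^{m}-1$.  For $n \in \mathcal I$ choose a
coefficient $c_{n}$ of $\Delta$, and for $n \in \mathcal I'$ a coefficient
$c_{n}$ of $F$, such that $c_{n} \equiv q_{n}$ modulo decomposables.  One finds
$c_{2} = q_{2}$.

\begin{theorem}
\label{T:P}
We have
\[
P = \FF_{2}[\, c_{n}\ (n \in \mathcal I),\ c_{n}^{2}\ (n \in \mathcal I')\,]
= \{ f \in N \mid D_{2}f = 0 \}.
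\]
\end{theorem}

Call a graded subring $J \subset A$ \emph{stable} if
$f(a \circ q) \in J[a_{1},a_{2},\dots]$ for all $f \in J$.  The ring $J(k)$ is
stable by \eqref{E:LN}.

\begin{theorem}
\label{T:stable}
Let $J \subset N$ be a stable subring.

\parens{a} If $q_{2} \notin J$, then $J \subset P$.

\parens{b} If $q_{2}^{2} \notin J$, then $J \subset P^{(2)}$.
\end{theorem}

The proofs use two lemmas.

\begin{lemma}
\label{L:N}
We have $N = \FF_{2}[c_{n} \mid n \in \mathcal I \cup \mathcal I']$, and $N$
contains the coefficients of $\Delta$.  An element of $A$ lies in $N$ if and only
if it is fixed by $z + \theta z^{2}$ for all $\theta \in \overline\FF_{2}$.
\end{lemma}

\begin{proof}
Let $N'$ be the ring of elements fixed by all the $z + \theta z^{2}$.  If $g$ is
additive, then $g' = 1$, and replacing $q$ by $q \circ g$ changes neither $F$ nor
$\Delta$.  So $N'$ contains their coefficients.

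An additive polynomial $g = z + \cdots$ over $\overline\FF_{2}$ of degree $>1$
has a root $r \neq 0$, so it factors as $g_{1} \circ (z + z^{2}/r)$ with $g_{1}$
additive.  By induction every such $g$ fixes $N'$.  Now write $f \in N'$ as a
polynomial in the $c_{n}$ and the $q_{2^{m}-1}$, and suppose $m$ is maximal such
that $q_{2^{m}-1}$ occurs.  The series $z + \theta z^{2^{m}}$ adds $\theta$ to
this variable and fixes all the others which occur.  So it cannot fix $f$ for
all $\theta$.  Hence no $q_{2^{m}-1}$ occurs, and $N' = \FF_{2}[c_{n}]$.  The same
argument applies if all the $c_{n}$ are chosen among the coefficients of $F$.
So $N' = N$.
\end{proof}

\begin{lemma}
\label{L:fix}
Let $J$ be stable and $g \in G(R)$.  If $f(g) = 0$ for all homogeneous $f \in J$
of positive degree, then $g$ fixes $J$.
\end{lemma}

\begin{proof}
For $f \in J$ we have $f(a \circ q) = f(a) + \sum f_{\omega}a^{\omega}$ with the
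$f_{\omega} \in J^{+}$.  Substituting $g$ for $q$ gives $f(a \circ g) = f(a)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:P}]
Write $P_{0}$ for the polynomial ring and $P_{1}$ for the kernel in the
statement.  Clearly $P_{0} \subset P$.

To prove $P \subset P_{1}$ we have to see that $g = z + \varepsilon z^{3}$ fixes
the coefficients of $\Delta$.  We have
$(q \circ g)'(z) = q'(g(z))(1 + \varepsilon z^{2})$.  The factors
$1 + \varepsilon z^{2}$ cancel in the quotient defining $\Delta$.  Moreover $q'$
is a series in $z^{2}$, and $g(z+w)^{2} = (g(z)+g(w))^{2}$, so we have
$q'(g(z+w)) = q'(g(z)+g(w))$.  Hence $q \circ g$ and $q$ have the same $\Delta$.

Finally $P_{1}$ is killed by $D_{1}$ and $D_{2}$.  By \eqref{E:Witt} it is killed
by $D_{n}$ whenever $n$ is odd or a power of $2$, and so for all
$n \in \mathcal I'$.  These $D_{n}$ are therefore $P_{0}$-linear.  Write
$f \in P_{1}$ as a $P_{0}$-linear combination of square-free monomials in the
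$c_{n}$ with $n \in \mathcal I'$.  If $c_{n}$ is the last one which occurs, then
$f = f_{0} + f_{1}c_{n}$ with $f_{1} \neq 0$ and $D_{n}f = f_{1}$.  This is
impossible, so $f \in P_{0}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:stable}]
If $f$ is homogeneous of degree $n$, then $f(z + \theta z^{3})$ is a multiple of
$\theta^{n/2}$ for $n$ even and vanishes for $n$ odd.

(a) The only nonzero element of $N$ of degree $2$ is $q_{2}$, so $J_{2} = 0$.  By
Lemma \ref{L:fix} the series $z + \varepsilon z^{3}$ fixes $J$.  Thus
$D_{2}J = 0$.

(b) By (a) we have $J \subset P$.  The only nonzero element of $P$ of degree $4$
is $q_{2}^{2}$, so $J_{2} = J_{4} = 0$.  By Lemma \ref{L:fix} the series
$g = z + \theta z^{3}$ over $\FF_{2}[\theta]/(\theta^{3})$ fixes $J$.  If
$D_{j}J = 0$, then $J$ is also fixed by
\[
g^{-1} \circ (z + \varepsilon z^{j+1}) \circ g
= z + \varepsilon\,\frac{g(z)^{j+1}}{g'(z)}
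= z + \varepsilon z^{j+1}(1 + \theta z^{2})^{j}.
\]
The coefficient of $\varepsilon\theta^{2}$ gives $\binom{j}{2}D_{j+4}J = 0$.
Starting from $j=2$ we get $D_{j}J = 0$ for all $j \equiv 2 \pmod 4$, and then by
\eqref{E:Witt} for all even $j$.  The $D_{j}$ with $j$ odd kill $P$.  Since the
matrix $(D_{j}q_{i})$ is unitriangular, all partial derivatives vanish on $J$.

It follows that $J = B^{(2)}$ for $B = \{ f \in A \mid f^{2} \in J\}$.  The ring
$B$ is stable because $J$ is, it lies in $N$ by the criterion of Lemma \ref{L:N},
and it does not contain $q_{2}$.  So $B \subset P$ by (a).
\end{proof}

\section{The upper bound}
\label{S:upper}

\begin{theorem}
\label{T:upper}
We have $J(k) \subset P$ for every field $k$, and $J(k) \subset P^{(2)}$ if
$\chr k \neq 2$.
\end{theorem}

The only geometric input is the Riemann--Roch theorem.  Let
\[
\kappa_{\gamma}(z) = \frac{2\cosh\sqrt{\gamma z} - 2}{\gamma}
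= \sum_{j \geq 0} \frac{2\gamma^{j}}{(2j+2)!}\, z^{j+1}
= z + \frac{\gamma}{12}z^{2} + \cdots.
\]

\begin{lemma}
\label{L:RR}
For $x \in \Omega_{n}(k)$ the number $h(x)(\kappa_{1})$ is an integer.  It is
even if $n=1$ and $\chr k \neq 2$.
\end{lemma}

\begin{proof}
The orientation $\varphi \colon \MSp \to \KGL$ sends $x$ to $m\beta^{2n}$ for an
integer $m$.  Its composite with the Chern character
$\KGL \to H_{\QQ}[\beta^{\pm 1}]$ \cite{Riou} extends to a morphism of
$H$-algebras $H \wedge \MSp \to H_{\QQ}[\beta^{\pm 1}]$.  The Chern character of
$\beta^{-2}([U]-2)$ is $\kappa_{\beta^{2}}(b^{H}(U))$, so this morphism sends the
series $q$ to $\kappa_{\beta^{2}}$.  Hence $m = h(x)(\kappa_{1})$.

If $\chr k \neq 2$, then $\varphi$ factors through hermitian $K$-theory
$\mathbf{BO}$ \cite{PW:BO,PW:CF}.  We have $\mathbf{BO}_{4,2}(k) = KSp_{0}(k)$,
and symplectic spaces have even dimension.
\end{proof}

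\begin{proof}[Proof of Theorem \ref{T:upper}]
We first show $J(k) \subset N$.  The $2$-adic valuation of
$2 \cdot 4^{j}/(2j+2)!$ is one less than the sum of the binary digits of $j+1$.
So $\kappa_{4\theta}$ has coefficients in $\ZZ_{(2)}[\theta]$, and modulo $2$ it
is $g = \sum_{m \geq 0} \theta^{2^{m}-1}z^{2^{m}}$, the inverse of
$z + \theta z^{2}$.  For $x$ of degree $n>0$ we have
\[
h(x)(\kappa_{4\theta}) = (4\theta)^{n}\,h(x)(\kappa_{1}) \equiv 0 \pmod 2.
\]
Hence $g$ fixes $J(k)$ by Lemma \ref{L:fix}, and $J(k) \subset N$ by Lemma
\ref{L:N}.

Let $d = 12$ if $\chr k = 2$ and $d = 24$ otherwise.  By Lemma \ref{L:RR} we have
$h(\Omega_{1}(k)) \subset d\ZZ\, q_{1}$.  Let $x \in \Omega_{n}(k)$ and
$f = h(x)$.  Comparing the terms of degree $1$ in the $q_{i}$ in \eqref{E:LN}
shows that the polynomial
\[
\sum_{i \geq 1} i\,q_{i-1}\frac{\partial f}{\partial q_{i}}
\qquad (q_{0} = 1)
\]
is divisible by $d$.  Setting all $q_{i} = 1$ and using Euler's identity gives
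\begin{equation}
\label{E:Euler}
n \cdot f(1,1,\dots) \equiv 0 \pmod d.
\end{equation}
So the sum of the coefficients of $f$ is even if $n=2$, and also if $n=4$ and
$d=24$.  Thus $q_{2} \notin J(k)$, and $q_{2}^{2} \notin J(k)$ if
$\chr k \neq 2$.  Now apply Theorem \ref{T:stable}.
\end{proof}

For hyperk\"ahler manifolds \eqref{E:Euler} is a familiar congruence on the
Euler characteristic \cite{Salamon}.

\section{Geometry of hyperbolic $\HP^{1}$-bundles}
\label{S:hyp}

For a vector bundle $V$ of rank $2$ over $X$ set
\[
B(V) = \{ e \in \End(V) \mid \tr e = 1 \}, \qquad
Y(V) = \{ e \in B(V) \mid \det e = 0 \}.
\]
Then $B(V)$ is an $\Aff^{3}$-bundle over $X$.  The scheme $Y(V)$ parametrizes the
projectors of rank $1$, and it is an $\Aff^{1}$-bundle over $\PP(V)$.  For a
line bundle $L$ we have $Y(L \otimes V) = Y(V)$.

\begin{theorem}
\label{T:hyp}
There is an equivalence in $\SH(X)$
\begin{equation}
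\label{E:hyp}
C(\HP(\Hyp V)) \simeq C(Y(V)) \wedge \Th(\det V).
\end{equation}
\end{theorem}

Together with Lemma \ref{L:HP1} this is an algebraic version of the
$MSp$-orientability of spin bundles of small rank, for which see
\cite{GR}.  The proof uses two lemmas.  The second is a relative form of a known
model for the $\PP^{1}$-suspension (cf.\ \cite{ADO}).

\begin{lemma}
\label{L:Plucker}
There is an isomorphism over $X$
\[
\HP(\Hyp V) \cong
\{ (\alpha,e,\beta) \in \det V \times_{X} B(V) \times_{X} \det V^{\vee}
\mid \alpha\beta = \det e \}.
\]
\end{lemma}

\begin{proof}
Let $\psi$ be the symplectic form.  The determinant of a nondegenerate plane has
a unique generator $\xi$ with $\psi(\xi) = 1$.  So the Pl\"ucker embedding
identifies $\HP(\Hyp V)$ with the scheme of decomposable bivectors satisfying
$\psi(\xi) = 1$.  We have
\[
\Lambda^{2}(V \oplus V^{\vee}) = \det V \oplus \End(V) \oplus \det V^{\vee},
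\]
and the components of $(v_{1},f_{1}) \wedge (v_{2},f_{2})$ are
\begin{equation}
\label{E:components}
\alpha = v_{1} \wedge v_{2}, \qquad
e = v_{1} \otimes f_{2} - v_{2} \otimes f_{1}, \qquad
\beta = f_{1} \wedge f_{2}.
\end{equation}
In these coordinates $\psi(\xi) = \tr e$, and the Pl\"ucker relation is
$\alpha\beta = \det e$.
\end{proof}

\begin{lemma}
\label{L:suspension}
Let $B \to X$ be an affine bundle, and let $f$ be a function on $B$ whose zero
scheme $Y$ is smooth over $X$ and of codimension $1$.  For a line bundle
$\Lambda$ on $X$ let
\[
Q = \{ (\alpha,e,\beta) \in \Lambda \times_{X} B \times_{X} \Lambda^{\vee}
\mid \alpha\beta = f(e) \}.
\]
Then $Q$ is smooth over $X$, and $C(Q) \simeq C(Y) \wedge \Th(\Lambda)$.
\end{lemma}

\begin{proof}
Smoothness follows from the Jacobian criterion.  Project $Q$ to the affine
bundle $W = \Lambda \times_{X} B$.  Let $W_{0} \subset W$ be the divisor
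$\alpha = 0$.  Its scheme-theoretic inverse image is the smooth divisor
$Q_{0} = Y \times_{X} \Lambda^{\vee}$, and the normal bundles of both divisors are
pulled back from $\Lambda$.  The projection restricts to an isomorphism
$Q \smallsetminus Q_{0} \cong W \smallsetminus W_{0}$.  Therefore $C(Q)$, which is
the cofiber of $Q_{+} \to W_{+}$, is also the cofiber of
\[
Q/(Q \smallsetminus Q_{0}) \to W/(W \smallsetminus W_{0}).
\]
Homotopy purity is natural for transversal squares \cite{Hoyois}.  Together with
homotopy invariance it identifies this map with the projection
$Y_{+} \wedge \Th(\Lambda) \to \Th(\Lambda)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:hyp}]
By Lemma \ref{L:Plucker} we may apply Lemma \ref{L:suspension} with $B = B(V)$,
$f = \det$ and $\Lambda = \det V$.
\end{proof}

We now compare orientations.  Write formally $z = s^{2}$, $w = t^{2}$ and
$z_{\pm} = (s \pm t)^{2}$, so that $z_{+} + z_{-} = 2(z+w)$ and
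$z_{+}z_{-} = (z-w)^{2}$.  Define series over $\ZZ[q_{1},q_{2},\dots]$ by
\[
T(z,w) = \frac{q(z_{+}) - q(z_{-})}{z_{+} - z_{-}}, \qquad
\Theta(z,w) = \frac{T(z,w)}{T(z,0)\,T(0,w)}.
\]
Related series occur in Buchstaber's work on two-valued formal groups and
halves of Stong manifolds \cite{Buchstaber,BK}.  Modulo $2$ the symmetric
functions of $z_{+},z_{-}$ agree with those of $z+w,z+w$.  Hence we have
$T(z,w) \equiv q'(z+w)$ and
\begin{equation}
\label{E:mod2}
\Theta(z,w) \equiv \Delta\bigl(q(z),q(w)\bigr), \qquad
q(z_{+})q(z_{-}) \equiv F\bigl(q(z),q(w)\bigr)^{2} \pmod 2.
\end{equation}

\begin{corollary}
\label{C:delta}
Let $L$ be a line bundle and $U$ a symplectic bundle of rank $2$ over a connected
$X$.  Then there is a $\delta \in \MSp^{0,0}(X)$ with
$\ch\delta = \Theta(c_{1}(L)^{2},b^{H}(U))$.
\end{corollary}

\begin{proof}
Write $D(L,U) = C(\HP(\Hyp(L \otimes U)))$, and put $z = c_{1}(L)^{2}$ and
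$w = b^{H}(U)$.  The Borel roots of $\Hyp(L \otimes U)$ are $z_{\pm}$.  So
$D(L,U)$ has an orientation with Todd series $T(z,w)$ by Lemma \ref{L:HP1}.
Theorem \ref{T:hyp} gives $D(L,U) \simeq C(Y(U)) \wedge \Th(L^{\otimes 2})$ and
therefore
\[
D(L,U) \wedge D(\OO,\OO^{2}) \simeq D(L,\OO^{2}) \wedge D(\OO,U).
\]
The two sides have orientations with Todd series $T(z,w)$ and $T(z,0)T(0,w)$.
Apply Lemma \ref{L:ratio}.
\end{proof}

\section{Tensor products in characteristic $2$}
\label{S:tensor}

In this section $k$ has characteristic $2$.  Let $(U_{1},\phi_{1})$ and
$(U_{2},\phi_{2})$ be symplectic bundles of rank $2$ over $X$.  The form
$\phi_{1} \otimes \phi_{2}$ is symmetric, and decomposable tensors are isotropic
for it, so it is alternating.  Thus $U_{1} \otimes U_{2}$ is symplectic.

\begin{theorem}
\label{T:tensor}
There is an equivalence in $\SH(X)$
\begin{equation}
\label{E:tensor}
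\Sigma\, C(\HP(U_{1} \otimes U_{2})) \simeq C(Y(U_{1})) \wedge C(Y(U_{2})).
\end{equation}
\end{theorem}

Let $p \colon \Aff^{1}_{X} \to X$ be the projection, and let
$\wp \colon \Aff^{1}_{X} \to \Aff^{1}_{X}$ be the Artin--Schreier cover
$u \mapsto u^{2} + u$.  Define $K \in \SH(\Aff^{1}_{X})$ by the triangle
\[
\wp_{\sharp}\one \to \one \to K \xrightarrow{\partial} \Sigma\wp_{\sharp}\one.
\]
For $V$ trivial of rank $2$ the points of $B(V)$ are the matrices
\begin{equation}
\label{E:coords}
e = \begin{pmatrix} u & \alpha \\ \beta & u+1 \end{pmatrix}, \qquad
\det e = u^{2} + u + \alpha\beta.
\end{equation}
So $\det \colon B(V) \to \Aff^{1}_{X}$ is smooth for any $V$.  We write
$\mathcal B(V)$ for $B(V)$ regarded as a scheme over $\Aff^{1}_{X}$ in this way.
Its fiber over $0$ is $Y(V)$.  We need three lemmas.

\begin{lemma}
\label{L:torsor}
There is a morphism
$\mathcal B(U_{1}) \times_{\Aff^{1}_{X}} \mathcal B(U_{2}) \to
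\HP(U_{1} \otimes U_{2})$ which is Zariski locally on $X$ a trivial
$\Aff^{1}$-bundle.
\end{lemma}

\begin{proof}
Map $\HP(U_{1} \otimes U_{2})$ to $\End(U_{1} \otimes U_{2})$ by sending a plane
to its orthogonal projector.  Map the fiber product to the same bundle by
$(e_{1},e_{2}) \mapsto e_{1} \otimes 1 + 1 \otimes e_{2}$.  We claim that the
first map is a closed embedding through which the second factors as stated.

This is local on $X$, so we may assume $U_{1}$ is trivial.  Identifying $U_{2}$
with its dual, we have $U_{1} \otimes U_{2} = U_{2} \oplus U_{2} = \Hyp(U_{2})$.
The projector onto the plane with symplectic basis $\xi_{1},\xi_{2}$ is
$\xi \mapsto \psi(\xi,\xi_{2})\xi_{1} + \psi(\xi,\xi_{1})\xi_{2}$.  In the
coordinates \eqref{E:components} and \eqref{E:coords} our two maps are therefore
\[
(\alpha,e,\beta) \mapsto
\begin{pmatrix} e & \alpha \\ \beta & e+1 \end{pmatrix},
\qquad
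(u,\alpha,\beta,e_{2}) \mapsto
\begin{pmatrix} e_{2}+u & \alpha \\ \beta & e_{2}+u+1 \end{pmatrix}.
\]
The first is a closed embedding.  Put $e = e_{2} + u$.  Then $\tr e = 1$ and
$\det e = \det e_{2} + u^{2} + u$, so the equation $\det e_{1} = \det e_{2}$
becomes $\det e = \alpha\beta$.  By Lemma \ref{L:Plucker} the fiber product is
$\HP(\Hyp U_{2}) \times \Aff^{1}$, with $u$ the last coordinate.
\end{proof}

\begin{lemma}
\label{L:faithful}
The functor $\Phi \colon \SH(X) \to \SH(\Aff^{1}_{X})$ given by
$\Phi(D) = p^{*}D \wedge K$ is fully faithful.  An object lies in its essential
image if it does so Zariski locally on $X$.
\end{lemma}

\begin{proof}
We have $p\wp = p$, so $p_{\sharp}K = 0$ by homotopy invariance.  Hence there are
no nonzero maps from $\Phi(D)$ to objects pulled back from $X$, and $\partial$
induces the first of the bijections
\[
[\Phi D,\Phi D'] \cong [\Phi D,\Sigma\wp_{\sharp}p^{*}D']
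\cong [\wp^{*}\Phi D,\Sigma p^{*}D'].
\]
The second comes from the equivalence $\wp_{\sharp} \simeq \wp_{*}$ for the finite
\'etale map $\wp$.  The pullback of $\wp$ along itself is the trivial double
cover.  So $\wp^{*}\partial$ identifies $\wp^{*}K$ with the antidiagonal summand
of $\Sigma(\one \oplus \one)$, while the counit $\wp^{*}\wp_{*}\one \to \one$ is
the projection onto one factor.  Their composite is an equivalence
$\wp^{*}K \simeq \Sigma\one$.  It gives $\wp^{*}\Phi \simeq \Sigma p^{*}$ and
identifies our bijection with the map induced by the functor $\wp^{*}$.  Since
$\Sigma p^{*}$ is fully faithful, so is $\Phi$.

The right adjoint $\Psi$ of $\Phi$ is the fiber of $p_{*} \to p_{*}\wp^{*}$.  It
commutes with restriction to open subschemes of $X$.  An object is in the
essential image of $\Phi$ if and only if the counit $\Phi\Psi \to 1$ is an
equivalence on it, and this condition is therefore local on $X$.
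\end{proof}

\begin{lemma}
\label{L:family}
For any vector bundle $V$ of rank $2$ over $X$ we have
$\Sigma\, C(\mathcal B(V)) \simeq p^{*}C(Y(V)) \wedge K$ in $\SH(\Aff^{1}_{X})$.
\end{lemma}

\begin{proof}
Let $c$ be the coordinate on $\Aff^{1}_{X}$.  If $V$ is trivial, then
$\mathcal B(V)$ has the equation $\alpha\beta = u^{2} + u + c$, and Lemma
\ref{L:suspension} over the base $\Aff^{1}_{X}$ gives
$C(\mathcal B(V)) \simeq K \wedge S^{2,1}$.  So for any $V$ Lemma
\ref{L:faithful} gives $C(\mathcal B(V)) \simeq p^{*}D \wedge K$ for some $D$.
Over $c=0$ the cover $\wp$ is trivial, and $K$ restricts to $\Sigma\one$.
Restricting the equivalence there gives $C(Y(V)) \simeq \Sigma D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:tensor}]
Take the equivalence of Lemma \ref{L:family} for $V = U_{2}$, smash it with
$\mathcal B(U_{1})_{+}$ and apply $p_{\sharp}$.  Since $B(U_{1})$ is an affine
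bundle over $X$, the left side becomes
\[
\Sigma\, C\bigl(\mathcal B(U_{1}) \times_{\Aff^{1}_{X}} \mathcal B(U_{2})\bigr)
\simeq \Sigma\, C(\HP(U_{1} \otimes U_{2})),
\]
with the cofibers taken over $X$ and the equivalence given by Lemma
\ref{L:torsor}.  By the projection formula the right side becomes
$C(Y(U_{2})) \wedge C(W)$ with
\[
W = \{ (e,u) \in B(U_{1}) \times \Aff^{1} \mid \det e = u^{2} + u \}.
\]
The map $(e,u) \mapsto (e+u,u)$ is an isomorphism
$W \cong Y(U_{1}) \times \Aff^{1}$.  So $C(W) \simeq C(Y(U_{1}))$.
\end{proof}

\begin{corollary}
\label{C:delta.2}
If $X$ is connected, there is a $\delta \in \MSp^{0,0}(X)$ with
$\ch\delta = \Theta(b^{H}(U_{1}),b^{H}(U_{2}))$.
\end{corollary}

\begin{proof}
Put $z = b^{H}(U_{1})$ and $w = b^{H}(U_{2})$.  The Borel roots of
$U_{1} \otimes U_{2}$ are $z_{\pm}$, so
$D(U_{1},U_{2}) = C(\HP(U_{1} \otimes U_{2}))$ has an orientation with Todd series
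$T(z,w)$.  By Theorem \ref{T:tensor} we have
\[
D(U_{1},U_{2}) \wedge D(\OO^{2},\OO^{2}) \simeq
D(U_{1},\OO^{2}) \wedge D(\OO^{2},U_{2}),
\]
and Lemma \ref{L:ratio} applies as before.
\end{proof}

The corollary is false in every other characteristic.  Indeed, we have
$\Theta = 1 + (10q_{2} - 4q_{1}^{2})zw + \cdots$, so on $\HP^{1} \times \HP^{1}$
it yields a class $x \in \Omega_{2}(k)$ with $h(x) = 10q_{2} - 4q_{1}^{2}$.  This
satisfies \eqref{E:Euler} for $d=12$ but not for $d=24$.

\section{Construction of the generators}
\label{S:generators}

When $2$ is invertible the following proposition replaces Corollary
\ref{C:delta.2}.  It combines the norms of Bachmann and Hoyois \cite{BHoyois}
with the transfer from the normalizer of a maximal torus of $\operatorname{SL}_{2}$.
Transfers were applied to the topological $MSp$ by Bakuradze \cite{Bakuradze},
and the motivic transfer we use is that of Levine \cite{Levine}.

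\begin{proposition}
\label{P:norm}
Suppose $\chr k \neq 2$.  Let $U$ be a vector bundle of rank $2$ over a connected
$X$ with torsion-free Chow groups.  Let $\delta \in \MSp^{0,0}(Y(U))$, and
suppose that $\ch\delta$ is the pullback of a class
$\vartheta \in \CH^{*}(X)[q_{1},q_{2},\dots]$.  Then there is a
$\xi \in \MSp^{0,0}(X)$ with $\ch\xi = \vartheta^{2}$.
\end{proposition}

\begin{proof}
The map $e \mapsto 2e-1$ identifies $Y(U)$ with the scheme of traceless
endomorphisms of determinant $-1$.  So $\sigma(e) = 1-e$ is a free involution,
and its quotient is an \'etale double cover $\pi \colon Y(U) \to Z$, where $Z$ is
the complement of the smooth conic bundle $\{\det = 0\}$ in the
$\PP^{2}$-bundle $\PP(\mathfrak{sl}(U))$.  Let $r \colon Z \to X$ be the
projection.

The spectrum $\MSp$ is normed \cite[\S 16]{BHoyois}.  So $\delta$ has a norm
$\nu \in \MSp^{0,0}(Z)$.  Norms commute with base change, and for a trivial cover
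they are products \cite[\S 7]{BHoyois}.  Hence
$\pi^{*}\nu = \delta \cdot \sigma^{*}\delta$, and
$\pi^{*}(\ch\nu - r^{*}\vartheta^{2}) = 0$.  Since $\pi_{*}\pi^{*} = 2$ on Chow
groups, we get
\begin{equation}
\label{E:two}
2\,(\ch\nu - r^{*}\vartheta^{2}) = 0.
\end{equation}

Thom spaces of vector bundles on smooth projective $X$-schemes are dualizable in
$\SH(X)$ \cite{Hoyois}.  By homotopy purity so is $Z_{+}$.  We therefore have a
Becker--Gottlieb transfer $\mu \colon \one \to Z_{+}$, whose composite with $r$
is the categorical Euler characteristic of $Z_{+}$ \cite[\S 1]{Levine}.  This
composite acts on $(H \wedge \MSp)$-cohomology through its image in
$\CH^{0}(X) = \ZZ$.  That integer can be computed on the motive of a geometric
fiber, and it is $\chi(\PP^{2}) - \chi(\PP^{1}) = 1$.

Put $\xi = \mu^{*}\nu$.  Applying $\mu^{*}$ to \eqref{E:two} gives
$2(\ch\xi - \vartheta^{2}) = 0$, and so $\ch\xi = \vartheta^{2}$.
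\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
By Theorem \ref{T:upper} we only have to construct classes.  Let
$X = \HP^{m} \times \HP^{m}$, with tautological bundles $U_{1},U_{2}$.  Write
$\zeta_{1},\zeta_{2}$ for their Borel classes in $\MSp$ and $z,w$ for their Borel
classes in $H$.  By the quaternionic projective bundle theorem we have
$\CH^{*}(X) = \ZZ[z,w]/(z^{m+1},w^{m+1})$, and any $\xi \in \MSp^{4*,2*}(X)$ has
an expansion
\[
\xi = \sum_{i,j \leq m} \xi_{ij}\,\zeta_{1}^{i}\zeta_{2}^{j}, \qquad
\ch\xi = \sum_{i,j \leq m} h(\xi_{ij})\,q(z)^{i}q(w)^{j},
\]
with $\xi_{ij} \in \Omega_{*}(k)$.  Call a series $\Gamma$ in two variables over
$A$ \emph{realized} if for every $m$ there is a $\xi$ with
$\ch\xi \equiv \Gamma(q(z),q(w))$ modulo $2$.  The $q(z)^{i}q(w)^{j}$ with
$i,j \leq m$ are linearly independent over $A$, so the coefficients of a
realized series lie in $J(k)$.  Note also that by the splitting principle the top
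Borel class of a symplectic bundle with Borel roots $z_{i}$ in $H$ has
$\ch = \prod q(z_{i})$.

Suppose $\chr k = 2$.  By \eqref{E:mod2} the top Borel class of
$U_{1} \otimes U_{2}$ realizes $F^{2}$, and the class of Corollary
\ref{C:delta.2} realizes $\Delta$.  So $P \subset J(k)$.

Suppose $\chr k \neq 2$.  The top Borel class of $\Hyp(U_{1} \otimes U_{2})$ has
$\ch = q(z_{+})^{2}q(z_{-})^{2}$, so it realizes $F^{4}$.  This is Roush's
construction \cite{Roush}.  Over $Y(U_{1})$ we have $U_{1} = L \oplus L^{\vee}$,
with $L$ the image of the tautological projector, and so $c_{1}(L)^{2} = z$.
Corollary \ref{C:delta} for $L$ and $U_{2}$ gives a class
$\delta \in \MSp^{0,0}(Y(U_{1}))$ with $\ch\delta = \Theta(z,w)$.  By Proposition
\ref{P:norm} there is a class on $X$ with $\ch = \Theta(z,w)^{2}$, and it
realizes $\Delta^{2}$.  The coefficients of $F^{4}$ and $\Delta^{2}$ generate
$P^{(2)}$.  So $P^{(2)} \subset J(k)$.
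\end{proof}

\section{The splitting}
\label{S:split}

In this section we prove Theorem \ref{T:split}.  Write $M = \MSp_{(2)}$,
$R = \Omega_{*}(k)_{(2)}$, $J = J(k)$ and $\bar A = A/J^{+}A$.  Let
$\bar u_{i} \in J$ be the image of $u_{i}$.  The spectrum $\msp$ is by definition
the colimit of the modules
\[
M/(u_{1},\dots,u_{r}) = M/u_{1} \wedge_{M} \cdots \wedge_{M} M/u_{r}.
\]
Let $\rho \colon M \to \msp$ be the quotient map.  Choose a graded linear map
$\lambda \colon \FF_{2}[a_{1},a_{2},\dots] \to J$ with $\lambda(f(a)) = f$ for all
$f \in J$.

\begin{lemma}
\label{L:basis}
Let $(e_{\gamma})$ be a family of homogeneous elements of $A$ which maps to a
basis of $\bar A$.  Then the $\bar u^{\alpha}e_{\gamma}$ form a basis of $A$, and
the composite
\begin{equation}
\label{E:composite}
A \xrightarrow{f \mapsto f(a \circ q)} \bar A[a_{1},a_{2},\dots]
\xrightarrow{1 \otimes \lambda} \bar A \otimes J
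\end{equation}
is bijective.
\end{lemma}

\begin{proof}
The $\bar u^{\alpha}e_{\gamma}$ span $A$ by induction on the degree.  The first
map of \eqref{E:composite} is multiplicative.  It sends $f \in J$ to $f(a)$
because $J$ is stable, and it sends $e_{\gamma}$ to $e_{\gamma}$ plus terms of
positive degree in the $a_{i}$.  So the composite sends
$\bar u^{\alpha}e_{\gamma}$ to $e_{\gamma} \otimes \bar u^{\alpha}$ plus terms
whose second factor has larger degree.  These images form a basis of
$\bar A \otimes J$, and both assertions follow.
\end{proof}

The ring $R_{0} = \GW(k)_{(2)}$ is generated over $\ZZ_{(2)}$ by elements of
square $1$, so it is local with residue field $\FF_{2}$.  Consider graded free
$R$-modules with generators in nonnegative degrees, finitely many in each.  A
graded map between such modules is block triangular, with diagonal blocks
over $R_{0}$.  So it is invertible as soon as it becomes so after applying
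$\FF_{2} \otimes_{R} {-}$.  We call this Nakayama's lemma.

Say that a $2$-local spectrum $E$ is \emph{even} if it is connective and
$M \wedge E$ is a free $M$-module on generators of degrees $n \geq 0$, finitely
many in each.  For such an $E$ put
$\bar H(E) = \FF_{2} \otimes_{R} M_{4*,2*}(E)$.  The orientation of $H/2$
identifies $\bar H(M)$ with $A$.  Multiplication by an element of $R$ acts on
$\bar H(M)$ as multiplication by its image in $J$, and $S_{\omega}$ acts by
taking the coefficient of $a^{\omega}$ in $f(a \circ q)$.

\begin{lemma}
\label{L:Whitehead}
A map $f$ of even spectra is an equivalence if $\bar H(f)$ is bijective.
\end{lemma}

\begin{proof}
By Nakayama's lemma $M \wedge f$ is an equivalence.  So the cofiber $E$ of $f$ is
connective and satisfies $\MSp \wedge E = 0$.  Hence
$\Sigma E \simeq (\MSp/\one) \wedge E$.  Since $\MSp/\one$ is $2$-connective, it
follows by induction that $E$ is $n$-connective for all $n$.  The homotopy
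$t$-structure is nondegenerate \cite{Morel:conn}, so $E = 0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:split}]
(c) Take the $e_{\gamma}$ to be monomials.  By Lemma \ref{L:basis} and
Nakayama's lemma, $M \wedge M$ is a free left $M$-module on the classes
$S(u)^{\alpha}e_{\gamma}(a)$.  Suppose that $M \wedge M/(u_{1},\dots,u_{r})$ is free
on those with $\alpha_{1} = \dots = \alpha_{r} = 0$.  Multiplication by $u_{r+1}$
on the second factor is then the inclusion of the summand spanned by the basis
elements with $\alpha_{r+1} > 0$, so the same statement holds for $r+1$.  In the
colimit $M \wedge \msp$ is free on the $e_{\gamma}$.  Thus $\msp$ is even, and
$\bar H(\rho)$ is the projection $A \to \bar A$.

(a) Lift the matrix of $\lambda$ in the bases $a^{\omega}$ and $\bar u^{\alpha}$
to a degree-preserving integer matrix $\tilde\lambda$.  Using \eqref{E:S} form
the composite
\[
M \xrightarrow{S} \bigvee_{\omega} \Sigma^{4|\omega|,2|\omega|}M
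\xrightarrow{\tilde\lambda} \bigvee_{\alpha} \Sigma^{4|\alpha|,2|\alpha|}M
\xrightarrow{\rho} \bigvee_{\alpha} \Sigma^{4|\alpha|,2|\alpha|}\msp.
\]
On $\bar H$ it induces \eqref{E:composite}, so it is an equivalence by Lemmas
\ref{L:basis} and \ref{L:Whitehead}.  Its component for $\alpha = 0$ is $\rho$.
Hence $\rho$ has a section $\iota$.  The image under $\bar H(\iota)$ of a basis of
$\bar A$ is a possible choice of the $e_{\gamma}$.  So the same two lemmas show
that the $u^{\alpha}\iota$ define an equivalence.

(b) Let $g$ be an endomorphism of $\msp$.  Maps $M \to M$ correspond to maps of
$M$-modules $M \wedge M \to M$, so we have
$\iota g\rho = \sum r_{\omega}S_{\omega}$ with $r_{\omega} \in R_{|\omega|}$.  For
$\omega \neq 0$ the image of $r_{\omega}$ in $A$ lies in $J^{+}$ and vanishes in
$\bar A$.  Hence $g\rho = \rho(\iota g\rho)$ induces $\bar r_{0}\bar H(\rho)$ with
$\bar r_{0} \in \FF_{2}$.  Since $\bar H(\rho)$ is surjective, $\bar H(g)$ is $0$
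or $1$.  By Lemma \ref{L:Whitehead} either $g$ or $1-g$ is invertible.  As
$\bar H(\msp) \neq 0$, the endomorphism ring is local.
\end{proof}

\begin{corollary}
\label{C:idempotent}
Every ring endomorphism of $\MSp_{(2)}$ is an automorphism if and only if
$\chr k \neq 2$.
\end{corollary}

\begin{proof}
By \cite[Theorem 1.1]{PW:MSp} ring endomorphisms correspond to changes of Borel
class $b \mapsto r(b) = b + \sum r_{i}b^{i+1}$ with $r_{i} \in R_{i}$.  The
induced endomorphism of $A$ sends $q$ to $\bar r \circ q$, and so it sends
$q_{i}$ to $q_{i} + \bar r_{i}$ modulo decomposables.  If $\chr k \neq 2$, the
$\bar r_{i}$ are squares by Theorem \ref{T:main}.  So the endomorphism of $A$ is
bijective, and Lemma \ref{L:Whitehead} applies.  If $\chr k = 2$, the same
theorem lets us choose $\bar r_{6} = c_{6}$, and then $q_{6}$ is not in the image.
\end{proof}

\end{document}
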